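\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\db}{\bar\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\avg}{avg}

\title{Inversion of the two-dimensional nonlinear Fourier transform for discontinuous conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The D-bar method of electrical impedance tomography inverts the zero-energy scattering transform after cutting it off at a frequency $R$. Existing proofs of convergence as $R\to\infty$ need a square integrable gradient, which excludes jumps. We prove convergence for all conductivities of bounded variation, with no restriction on the contrast. It holds at every point outside a set of Hausdorff dimension at most one, and it is uniform away from the interfaces of a piecewise Lipschitz conductivity. For a conductivity that is only bounded and measurable, we show that the same truncated equation recovers the complex geometric optics solutions, and through them the conductivity.
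\end{abstract}

\section{Introduction}

Identify $\mathbb R^2$ with $\C$ and let $\D$ be the unit disk. A \emph{conductivity} will mean a measurable function $\gamma$ with $K^{-1}\le\gamma\le K$ for some $K$, equal to one outside a compact subset of $\D$. For each $k\in\C$ there is a unique $u(\cdot,k)\in W^{1,2}_\loc$ with
\begin{equation}\label{eq:cgo}
\nabla\cdot\gamma\nabla u=0,\qquad e^{-ikx}u(x,k)\to1\quad\text{as }x\to\infty
\end{equation}
\cite{AP}. If $\Lambda_\gamma$ is the Dirichlet-to-Neumann map on $\partial\D$, the scattering transform is
\begin{equation}\label{eq:t}
\bt(k)=\int_{\partial\D}e^{i\bar k\bar x}(\Lambda_\gamma-\Lambda_1)u(\cdot,k)\,dS,\qquad s(k)=\frac{\bt(k)}{4\pi\bar k}.
\end{equation}
For smooth $\gamma$ this is the nonlinear Fourier transform of the Schr\"odinger potential $q=\gamma^{-1/2}\Delta\gamma^{1/2}$, and Nachman \cite{nachman} showed how to invert it. Put $e_{-x}(k)=\exp(-i(kx+\bar k\bar x))$. Then $\mu=e^{-ikx}\gamma^{1/2}u$ is the unique solution of $\db_k\mu=e_{-x}s\bar\mu$ tending to one as $k\to\infty$, and $\gamma(x)=\mu(x,0)^2$.

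In practice $\bt(k)$ is known only for $k$ in a disk $B_R=\{|k|<R\}$. One therefore solves
\begin{equation}\label{eq:trunc}
\begin{cases}
\db_k\mu_R^\xi(x,k)=1_{B_R}(k)\,e_{-x}(k)\,s(k)\,\overline{\mu_R^\xi(x,k)}\\
\mu_R^\xi(x,k)\to\xi\quad\text{as }k\to\infty
\end{cases}
\end{equation}
with $\xi=1$, and takes as the reconstruction
\begin{equation}\label{eq:gR}
\gamma_R(x)=\mu_R^1(x,0)^2 .
\end{equation}
This is the D-bar method of Siltanen, Mueller, and Isaacson \cite{SMI}. Its linearization at $\gamma=1$ replaces $\log\gamma$ by a circular partial Fourier integral. The basic question is whether $\gamma_R\to\gamma$.

The range of the inversion theorem has been extended several times. Brown and Uhlmann \cite{BU} treated $\gamma\in W^{1,p}$, $p>2$, using a first-order system. Music \cite{music} inverted the transform for subcritical potentials, which led to global solutions of the Novikov--Veselov equation \cite{MP}; see \cite{NPT} for the scale-invariant theory. Knudsen, Lassas, Mueller, and Siltanen \cite{KLMS} proved $\gamma_R\to\gamma$ for $\gamma\in C^2$ and built a regularization strategy on it. The Plancherel theorem of Nachman, Regev, and Tataru \cite{NRT} gives convergence whenever $\nabla\log\gamma\in L^2$. All of these results have $s\in L^2$, and none allows $\gamma$ to jump across a curve.

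The method is nevertheless used mainly to image objects with jumps, such as organs and inclusions. Astala and P\"aiv\"arinta \cite{AP} proved that $\bt$ determines every conductivity, but their proof does not use \eqref{eq:trunc}. Lytle, Perry, and Siltanen \cite{LPS} showed that Nachman's procedure for computing $\bt$ from $\Lambda_\gamma$ remains valid for discontinuous $\gamma$. Approximations of the method for such $\gamma$ were studied in \cite{KLMS07}. Astala, P\"aiv\"arinta, Reyes, and Siltanen \cite{APRS} computed $\gamma_R$ for piecewise constant conductivities, and observed convergence accompanied by a Gibbs-like ringing. We know of no earlier proof of this convergence, even for one disk in a constant background.

Suppose that $\gamma$ has bounded variation, and put
\[
\phi=\tfrac12\log\gamma,\qquad \varrho=|D\phi|,\qquad V=\varrho(\C).
\]
For $A>0$ and $0<\epsilon<1$ let
\[
Z(A,\epsilon)=\{x\in\C:\ \varrho(B(x,r))\le Ar^{1+\epsilon}\text{ for all }r>0\}.
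\]
Each point of this set is a Lebesgue point of $\gamma$, and $\gamma(x)$ will denote the Lebesgue value. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\gamma$ be a conductivity of bounded variation. Then $\gamma_R\to\gamma$ as $R\to\infty$, uniformly on every set $Z(A,\epsilon)$. In particular $\gamma_R(x)\to\gamma(x)$ for all $x$ outside a set of Hausdorff dimension at most one.
\end{thm}

If $\gamma$ is also locally Lipschitz off a closed set $\Gamma$, then every compact set disjoint from $\Gamma$ lies in some $Z(A,1/2)$. So the convergence is locally uniform off $\Gamma$, whatever the shape of the interface and the size of the jumps. In all cases, once $\gamma_R$ is clipped to $[K^{-1},K]$ it converges in $L^p(\D)$ for every $p<\infty$. After averaging in the cutoff there is also a power rate.

\begin{thm}\label{thm:rate}
There are $C,\alpha>0$, depending only on $A$, $\epsilon$, and $V$, such that for $x\in Z(A,\epsilon)$ and $R\ge2$,
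\[
|\log\gamma_R(x)|\le C,\qquad
\frac1R\int_R^{2R}|\log\gamma_\rho(x)-\log\gamma(x)|\,d\rho\le CR^{-\alpha}.
\]
\end{thm}

Errors in the scattering data can be tolerated. They may be assumed to respect the symmetry $\bt(-k)=\overline{\bt(k)}$, since the data can be symmetrized.

\begin{cor}\label{cor:noise}
Let $\gamma$ be as in Theorem \ref{thm:main}. For $0<\delta<1$ put $R=\frac18\log(1/\delta)$, and let $s^\delta$ have the symmetry of $s$ and satisfy $|s^\delta-s|\le\delta$ on $B_R$. The reconstruction \eqref{eq:gR} computed from $s^\delta$ tends to $\gamma$ as $\delta\to0$, uniformly on every $Z(A,\epsilon)$.
\end{cor}

Our last theorem inverts the transform with no regularity at all. Let $v(\cdot,k)$ be the solution of $\nabla\cdot\gamma^{-1}\nabla v=0$ with $e^{-ikx}v\to i$, and define
\[
u_R(x,k)=e^{ikx}\frac{\mu^1_R(x,k)}{\mu^1_R(x,0)},\qquad
v_R(x,k)=ie^{ikx}\frac{\mu^i_R(x,k)}{\mu^i_R(x,0)}.
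\]

\begin{thm}\label{thm:meas}
For every conductivity, $u_R\to u$ and $v_R\to v$ locally uniformly on $\C\times\C$. For any $k\ne0$, the conductivity is given almost everywhere by $\gamma=|\nabla\re v(\cdot,k)|/|\nabla\re u(\cdot,k)|$.
\end{thm}

We do not prove that $\gamma_R$ itself converges when $\gamma$ is only measurable, and we do not describe $\gamma_R$ on an interface.

The smooth theory treats \eqref{eq:trunc} as a small perturbation of the full equation. This is not available here, because the mass of $|s|^2$ in $B_R$ can grow like $R$. Instead we express the truncated solution in terms of the true ones inside $B_R$, as in the transport matrix of \cite{AP}. The coefficients form a quasiregular function of $k$, whose distortion is governed by a reflected wave $n(x,k)$. We prove nonlinear versions of Wiener's lemma and of the Riemann--Lebesgue lemma for $n$, and these control the error.

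Section 2 recalls known facts. Section 3 bounds the solutions uniformly in $k$ and proves the Wiener lemma. Section 4 proves the Riemann--Lebesgue lemma. Theorems \ref{thm:main} and \ref{thm:rate} and Corollary \ref{cor:noise} are proved in Section 5, and Theorem \ref{thm:meas} in Section 6.

\section{Preliminaries}

We write $\avg$ for a mean value and $\Log$ for the principal logarithm. The Cauchy transform of a compactly supported measure is $\db^{-1}\sigma(x)=\pi^{-1}\int(x-y)^{-1}d\sigma(y)$. If $|\sigma|(B(x,r))\le Mr$ for all $r\ge d$, then splitting $\sigma$ along $\partial B(x,2d)$ gives
\begin{equation}\label{eq:osc}
\inf_{c\in\C}\avg_{B(x,d)}|\db^{-1}\sigma-c|\le CM .
\end{equation}
Suppose that $\lambda\in W^{1,2}_\loc(B(x,d))$ is quasiregular, that is, $|\db\lambda|\le\nu_0|\partial\lambda|$ with $\nu_0<1$. The standard interior estimates \cite{AIM} give, for $r\le d/2$,
\begin{equation}\label{eq:qr}
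\|\nabla\lambda\|_{L^2(B(x,r))}+\sup_{B(x,r)}|\lambda-\lambda(x)|\le C\Big(\frac rd\Big)^{\alpha}\inf_{c\in\C}\avg_{B(x,d)}|\lambda-c|,
\end{equation}
where $C,\alpha>0$ depend only on $\nu_0$.

The next lemma collects what we need from Astala and P\"aiv\"arinta. Here $\gamma=e^{2\phi}$ is any conductivity.

\begin{lem}[{\cite[Sections 4--8]{AP}}]\label{lem:AP}
For $k\in\C$ and $|\xi|=1$ there is a unique $f_\xi(\cdot,k)\in W^{1,2}_\loc$ with
\begin{equation}\label{eq:belt}
\db f_\xi=-\tanh\phi\ \overline{\partial f_\xi},\qquad e^{-ikx}f_\xi=\xi+O(1/x).
\end{equation}
It is smooth in $k$, and $f_\xi=\xi h_1+\bar\xi h_2$ with $h_1,h_2$ independent of $\xi$. Moreover:
\begin{enumerate}
\item $f_\xi=\xi\exp(ikx+\kappa_\xi(x,k))$, where $\kappa_\xi$ is continuous and vanishes as $x\to\infty$. We have $\sup_{x,\xi}|\kappa_\xi|\le C|k|$, and $\sup_{x,\xi}|\kappa_\xi|=o(|k|)$ as $k\to\infty$. For $k\neq0$ the map $x\mapsto ikx+\kappa_\xi$ is quasiconformal.
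\item The functions $u$ and $v$ are $u=h_1+\bar h_2$ and $v=i(h_1-\bar h_2)$. There is a smooth function $\beta(k)$ such that $\db_ku=\beta\bar u$ and $\db_kv=\beta\bar v$.
\end{enumerate}
\end{lem}

At $k=0$ we have $h_1=1$ and $h_2=0$. Since no $f_\xi$ vanishes, $|h_2|<|h_1|$ everywhere. For $|x|\ge1$ both functions are holomorphic, and
\[
h_1=e^{ikx}(1+a(k)x^{-1}+\cdots),\qquad h_2=e^{ikx}(b(k)x^{-1}+\cdots).
\]
The following identities are known in various normalizations; see \cite{AP,LPS,MP}. We derive them in order to fix the constants.

\begin{lem}\label{lem:s}
We have $\beta=s$, $|s|\le1$, $\bt(-k)=\overline{\bt(k)}$, and
\begin{equation}\label{eq:energy}
\int_{B(k_0,r)}|s|^2\,dk\le\pi r\sup_{\partial B(k_0,r)}|a| .
\end{equation}
\end{lem}

\begin{proof}
Part 2 of Lemma \ref{lem:AP} is equivalent to
\begin{equation}\label{eq:h}
\db_kh_1=\beta h_2,\qquad \db_k\bar h_2=\beta\bar h_1 .
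\end{equation}
Comparing Laurent coefficients gives $\beta=-i\bar b$ and $\db_ka=-i|\beta|^2$. The Schwarz lemma applied to $h_2/h_1$ gives $|b|\le1$.

If $F=F_1+\bar F_2$ and $G=G_1+\bar G_2$, with $F_j,G_j$ holomorphic near $\partial\D$, then
\[
\int_{\partial\D}(G\,\partial_rF-F\,\partial_rG)\,dS=2i\oint F_1\,dG_1+\overline{2i\oint F_2\,dG_2}.
\]
Taking $F=u(\cdot,k)$ and $G=e^{i\bar k\bar x}$ gives $\bt=-4\pi i\bar k\bar b$, so $\beta=s$. Now \eqref{eq:energy} follows from Stokes' theorem. Taking instead $G=\overline{u(\cdot,-k)}$, the left side vanishes by Green's formula, and the right side equals $\bt(k)-\overline{\bt(-k)}$.
\end{proof}

If $c$ is bounded with compact support and $\xi\ne0$, the equation $\db y=c\bar y$ has a unique continuous solution tending to $\xi$ at infinity. It depends continuously on $c$, and by the similarity principle \cite{vekua,nachman},
\begin{equation}\label{eq:sim}
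y=\xi e^{\ell},\qquad \ell=\db^{-1}(c\,\bar y/y).
\end{equation}

\begin{lem}\label{lem:real}
Let $s_1,s_2$ be bounded and vanish outside $B_R$, and suppose that each $t_j=\bar ks_j$ satisfies $t_j(-k)=\overline{t_j(k)}$. If $\db y_j=e_{-x}s_j\bar y_j$ and $y_j(\infty)=\xi_j$, then
\begin{equation}\label{eq:pair}
|\im(y_1(0)y_2(0))-\im(\xi_1\xi_2)|\le2R\|s_1-s_2\|_\infty\|y_1\|_\infty\|y_2\|_\infty .
\end{equation}
In particular $\gamma_R>0$, and $\mu_R^1(x,0)=\gamma_R(x)^{1/2}$, $\mu^i_R(x,0)=i\gamma_R(x)^{-1/2}$.
\end{lem}

\begin{proof}
For $Y(k)=y_1(k)y_2(-k)$ we compute
\[
\frac{\db Y}{k}=\frac{t_1X+\overline{t_2X}}{|k|^2},\qquad X=e_{-x}(k)\,\overline{y_1(k)}\,y_2(-k).
\]
Since $Y(0)=\xi_1\xi_2-\pi^{-1}\int k^{-1}\db Y\,dk$, this gives \eqref{eq:pair}. With $s_1=s_2=1_{B_R}s$ we find that $\mu^1_R(x,0)^2$ and $\mu_R^i(x,0)^2$ are real, and that $\im(\mu_R^1(x,0)\mu_R^i(x,0))=1$. The same is true with $\tau s$ in place of $s$, for $0\le\tau\le1$. The values at $k=0$ never vanish, so by continuity in $\tau$ they stay on the positive real and positive imaginary axes.
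\end{proof}

\section{Uniform bounds on the solutions}

In Sections 3--5 the conductivity has bounded variation and $Z=Z(A,\epsilon)$ is fixed. In this section and in Section 5, constants depend only on $A$, $\epsilon$, and $V$. Write $D\phi=N\varrho$, regarding the unit vector $N$ as a complex number, so that $\db\phi=\frac12N\varrho$. Put
\[
I(x)=\int\frac{d\varrho(y)}{|x-y|},\qquad J(x,x')=\int\Big|\frac1{x-y}-\frac1{x'-y}\Big|\,d\varrho(y).
\]
Averaging the kernel gives
\begin{equation}\label{eq:J}
\avg_{x'\in B(x,r)}J(x,x')\le C\int\min\Big(1,\frac r{|x-y|}\Big)\frac{d\varrho(y)}{|x-y|}.
\end{equation}
Hence, if $I(x)<\infty$, then $x$ is a Lebesgue point of $\db^{-1}(g\varrho)$ for every bounded $g$, and in particular of $\phi=\db^{-1}\db\phi$. For $x\in Z$ we have $I(x)\le C$, and the right side of \eqref{eq:J} is at most $Cr^\epsilon$.

Giving $\phi$ its Lebesgue value wherever that exists, define
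\begin{gather*}
w_\xi=\cosh\phi\,f_\xi+\sinh\phi\,\bar f_\xi=\xi e^{ikx+\theta_\xi},\\
\theta_\xi=\kappa_\xi+\Log\big(\cosh\phi+\sinh\phi\,\bar f_\xi/f_\xi\big).
\end{gather*}

\begin{lem}\label{lem:theta}
For each $k$ we have $\db_x\theta_\xi=g_\xi\db\phi$, where $|g_\xi|\le1$ and $g_\xi=\bar w_\xi/w_\xi$ at $\varrho$-almost every point off the jump set of $\phi$. Where $I$ is finite, $\theta_\xi=\db^{-1}(g_\xi\db\phi)$, and so
\begin{equation}\label{eq:thetabd}
|\theta_\xi(x,k)|\le I(x),\qquad|\theta_\xi(x,k)-\theta_\xi(x',k)|\le J(x,x').
\end{equation}
Moreover, for every disk,
\begin{equation}\label{eq:lin}
\int_{B(k_0,r)}|s|^2\,dk\le Vr .
\end{equation}
\end{lem}

\begin{proof}
The function $\theta_\xi$ is a smooth function of $x$, of $\phi\in BV$, and of the continuous $W^{1,2}_\loc$ function $\kappa_\xi$. Apply the chain rule \cite[Theorem 3.96]{AFP}. In $\db\theta_\xi$, the terms that do not contain $D\phi$ add up to $(\cosh\phi\,\db f_\xi+\sinh\phi\,\db\bar f_\xi)/w_\xi$, which is zero by \eqref{eq:belt}. The partial derivative of $\theta_\xi$ with respect to $\phi$ is $\bar w_\xi/w_\xi$, which has modulus one. This identifies the diffuse part of $\db\theta_\xi$, and it bounds the jump of $\theta_\xi$ by the jump of $\phi$.

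Since $\theta_\xi$ vanishes at infinity, it equals $\db^{-1}(g_\xi\db\phi)$ almost everywhere, and hence at the common Lebesgue points. For $|x|\ge1$ we have $e^{-ikx}h_1=\frac12(e^{\theta_1}+e^{\theta_i})$. Thus $|a(k)|\le V/2\pi$, and \eqref{eq:lin} follows from \eqref{eq:energy}.
\end{proof}

We separate the transmitted and reflected waves by setting
\[
m=\tfrac12(e^{\theta_1}+e^{\theta_i}),\qquad n=\tfrac12(e^{\theta_1}-e^{\theta_i}),\qquad \tilde n=e_{-x}\bar n,\qquad \nu=\tilde n/m .
\]
Equivalently,
\[
m=e^{-ikx}(\cosh\phi\,h_1+\sinh\phi\,\bar h_2),\qquad \tilde n=e^{-ikx}(\cosh\phi\,\bar h_2+\sinh\phi\,h_1).
\]
So \eqref{eq:h} gives, for fixed $x$,
\begin{equation}\label{eq:mn}
\db_km=e_{-x}s\,\overline{\tilde n},\qquad \db_k\tilde n=e_{-x}s\,\bar m,\qquad (m,\tilde n)|_{k=0}=(\cosh\phi,\sinh\phi).
\end{equation}

\begin{lem}\label{lem:wiener}
Let $x\in Z$. As a function of $k$, $m$ has a continuous logarithm with $|\log m|\le C$, and $|\nu|\le\nu_0<1$. For every disk $B$ of radius $r\ge1$,
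\begin{gather}
\int_B|\nabla_km|^2+|\nabla_k\tilde n|^2\,dk\le Cr,\label{eq:grad}\\
\avg_B|n|^2\le Cr^{-\epsilon/2}.\label{eq:wiener}
\end{gather}
\end{lem}

\begin{proof}
For $|\xi|=1$ we have $|m\xi+n\bar\xi|=|e^{\theta_\xi}|$, which lies between $e^{-I(x)}$ and $e^{I(x)}$. Also $|m|>|n|$ at $k=0$. By continuity,
\[
e^{-I(x)}\le|m|-|n|\le|m|+|n|\le e^{I(x)}
\]
for all $k$. This bounds $\nu$, and we take $\log m=\theta_1-\Log(1+n/m)$. For a function $F$ and the doubled disk $2B$, a cutoff gives
\[
\int_B|\nabla F|^2\le C\int_{2B}\big(|\db F|^2+r^{-2}|F|^2\big).
\]
Together with \eqref{eq:mn} and \eqref{eq:lin} this proves \eqref{eq:grad}. So far we have used only the bound on $I(x)$.

Put $\rho=r^{-1/4}$. By \eqref{eq:J} there is an $x'$ with $\rho/2<|x'-x|<\rho$ and $J(x,x')\le C\rho^\epsilon$. Then $I(x')\le C$, so \eqref{eq:grad} holds at $x'$ too. By \eqref{eq:thetabd},
\[
\tilde n(x',k)=e_{x-x'}(k)\,\tilde n(x,k)+O(\rho^\epsilon)
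\]
uniformly in $k$. Let $\zeta=\pi/(2(x'-x))$, so that $e_{x-x'}(\zeta)=-1$. Using the last formula at $k$ and at $k+\zeta$, we get
\[
2|\tilde n(x,k)|\le|\tilde n(x,k+\zeta)-\tilde n(x,k)|+|\tilde n(x',k+\zeta)-\tilde n(x',k)|+C\rho^\epsilon .
\]
By \eqref{eq:grad}, the mean square over $B$ of each difference is at most $C|\zeta|^2/r\le Cr^{-1/2}$. This proves \eqref{eq:wiener}.
\end{proof}

\section{Large-$k$ behavior of the reflected wave}

Estimate \eqref{eq:wiener} still allows $n$ to be large along a whole circle $|k|=R$, which is where the truncation acts. We exclude this by showing that $n\to0$ along almost every ray. The first step is to identify the solutions near a typical point at the scale of one wavelength.

\begin{lem}\label{lem:blow}
Let $|\omega|=1$, $r_j\to\infty$, and $k_j=r_j\omega$. Let $x_j$ satisfy $\varrho(B(x_j,r))\le Mr$ for all $r>0$, and regard functions of $x=x_j+\zeta/r_j$ as functions of $\zeta$. Suppose that $\phi\to\phi_\infty$ in $L^1_\loc(d\zeta)$, where $\phi_\infty$ takes constant values $\phi_\pm$ on the two sides of a line $\Sigma=\mathbb R\tau$, with $|\tau|=1$ and $\re(\omega\tau)\ne0$.

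Then along a subsequence, and for suitable constants $c_j$, the functions $\theta_\xi(\cdot,k_j)-c_j$ converge in $L^1_\loc$ to
\[
\Theta_0+O\big(\exp(-2|\re(\omega\tau)|\operatorname{dist}(\zeta,\Sigma))\big).
\]
Here $\Theta_0$ is a step function independent of $\xi$, and the implied constant depends only on $K$. If $\phi_+=\phi_-$, then also
\begin{equation}\label{eq:plane}
\cosh\phi_+\,f_\xi+\sinh\phi_+\,\bar f_\xi=C_je^{i\omega\zeta}(1+o(1))
\end{equation}
locally uniformly in $\zeta$, for some constants $C_j\ne0$.
\end{lem}

\begin{proof}
In the variable $\zeta$, Lemma \ref{lem:theta} shows that $\theta_\xi$ is the Cauchy transform of a measure giving mass at most $Mr$ to $B_r$. Applying \eqref{eq:osc} on concentric disks, we find constants $c_j$ with
\begin{equation}\label{eq:loggrow}
\avg_{B_r}|\theta_\xi-c_j|\le C\log(2+r),\qquad r\ge1 .
\end{equation}
Up to a constant, $\log f_\xi$ differs from $i\omega\zeta+\theta_\xi$ by a bounded function. So after multiplying $f_\xi$ by positive constants and choosing the branch, the quasiregular functions $\log f_\xi$ are bounded in $L^1_\loc$. By \eqref{eq:qr}, a subsequence converges locally uniformly and weakly in $W^{1,2}_\loc$.

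The limit $f_\infty$ of $f_\xi$ has no zeros, and it solves the equation in \eqref{eq:belt} with coefficient $\phi_\infty$. Hence $w=\cosh\phi_\infty f_\infty+\sinh\phi_\infty\bar f_\infty$ is holomorphic off $\Sigma$. It has the form $w=e^{i\omega\zeta+\Theta}$, where, after a bounded change of the $c_j$, the function $\Theta$ is the $L^1_\loc$ limit of $\theta_\xi-c_j$. In particular $\Theta$ obeys a bound like \eqref{eq:loggrow}.

Rotate so that $\Sigma=\mathbb R$ and $\omega_1=\re\omega<0$. Let $w_\pm$ and $\phi_\pm$ refer to the half-planes $\pm\im\zeta\ge0$, and put $d=\phi_+-\phi_-$. Continuity of $f_\infty$ means that $w_+=\cosh d\,w_-+\sinh d\,\bar w_-$ on $\mathbb R$. Therefore
\[
P(\zeta)=e^{-i\omega\zeta}\begin{cases}
w_+(\zeta)-\sinh d\ \overline{w_-(\bar\zeta)},&\im\zeta\ge0,\\
\cosh d\ w_-(\zeta),&\im\zeta\le0,
\end{cases}
\]
is entire. In the upper half-plane $|e^{i\omega\bar\zeta}|\le|e^{i\omega\zeta}|$, so
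\[
\log^+|P(\zeta)|\le C+|\Theta(\zeta)|+|\Theta(\bar\zeta)|
\]
for all $\zeta$. The left side is subharmonic, so the bound on the means of $\Theta$ shows that $P$ is a polynomial. It has no zeros with $\im\zeta\le0$. For $\im\zeta\ge0$,
\[
e^{-i\omega\zeta}w_+=P(\zeta)+\tanh d\ \overline{P(\bar\zeta)}\,e^{-2i\omega_1\zeta}.
\]
On the boundary of a large upper half-disk, the second term is smaller in modulus than the first. By Rouch\'e's theorem $w_+$ has $\deg P$ zeros. Since it has none, $P$ is constant.

It follows that $\Theta$ equals a constant $c$ below $\mathbb R$. Above $\mathbb R$,
\[
\Theta=c+\log\cosh d+\Log\big(1+\tanh d\ e^{\bar c-c}e^{-2i\omega_1\zeta}\big).
\]
The branch is correct because, by the definition of $\theta_\xi$, the jump of $\im\Theta$ across $\mathbb R$ is less than $\pi$ in modulus. Absorbing $c$ into $c_j$ gives the first assertion. If $d=0$, then $w=e^{c+i\omega\zeta}$, which is \eqref{eq:plane}.
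\end{proof}

\begin{lem}\label{lem:RL}
For all unit vectors $\omega$ outside a countable set,
\[
\lim_{r\to\infty}\ \sup_{x\in Z}|n(x,r\omega)|=0 .
\]
\end{lem}

\begin{proof}
All but countably many $\omega$ satisfy $\varrho(\{N=\pm\bar\omega\})=0$. Fix such an $\omega$ and put $k=r\omega$. We will show that
\begin{equation}\label{eq:weak}
\sigma_r:=\db_x(\theta_1-\theta_i)(\cdot,k)\rightharpoonup0\qquad\text{as }r\to\infty .
\end{equation}
This suffices. Indeed, $\sigma_r$ has a density bounded by one with respect to $\varrho$, so these densities tend to zero weak-$*$ in $L^\infty(\varrho)$. For $x\in Z$ the kernel $y\mapsto(x-y)^{-1}$ has $L^1(\varrho)$ norm at most $C\rho^\epsilon$ on $B(x,\rho)$. Hence these kernels form a precompact subset of $L^1(\varrho)$. Thus $\theta_1-\theta_i\to0$ uniformly on $Z$, and $n\to0$ there by \eqref{eq:thetabd}.

We use the structure theory of $BV$ functions \cite[Sections 2.9 and 3.6--3.9]{AFP}. At $\varrho$-almost every $x$ we have $\varrho(B(x,\rho))=O(\rho)$, and one of two things happens. Either $x$ is a Lebesgue point of $\phi$, or it is a jump point with normal $N(x)$ and $\liminf_{\rho\to0}\varrho(B(x,\rho))/\rho>0$. Let $\eta>0$. By the theorems of Egorov and Lusin there are compact sets $E_0$ of Lebesgue points and $E_1$ of jump points, and a number $M$, such that:
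\begin{itemize}
\item $\varrho(\C\setminus(E_0\cup E_1))<\eta$;
\item on each of the two sets, $N$ and the one-sided values of $\phi$ are continuous, $N\ne\pm\bar\omega$, and the blow-ups of $\phi$ converge uniformly to their limits in $L^1_\loc$;
\item $\varrho(B(x,\rho))\le M\rho$ for $x\in E_0\cup E_1$ and $\rho>0$, and $\varrho(B(x,\rho))\ge\rho/M$ for $x\in E_1$ and $\rho\le1/M$.
\end{itemize}
Lemma \ref{lem:blow} then applies along any convergent sequence in $E_0$ or in $E_1$, with $\tau$ the limit of $iN$. By compactness, $|\re(i\omega N)|\ge c_\eta>0$ on both sets.

Fix $\chi\in C_c^\infty$, $\chi\ge0$, whose integer translates sum to one. For $L\ge1$ and $l\in\mathbb Z^2$, let $\chi_l(x)=\chi(rx/L-l)$ and let $Q_l$ be its support. We estimate $\sum_l|\int\chi_l\,d\sigma_r|$ as $r\to\infty$ with $\eta$ and $L$ fixed. The $o(1)$ terms below are uniform in $l$, since otherwise a subsequence would contradict Lemma \ref{lem:blow}. The constants $C_\eta$ do not depend on $L$.

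\emph{Cells missing $E_0\cup E_1$.} These contribute at most $C\eta$ in total.

\emph{Cells meeting $E_1$.} By the lower density bound there are at most $C_\eta r/L$ of these. Blow up at a point of $Q_l\cap E_1$ and integrate by parts:
\[
\int\chi_l\,d\sigma_r=-\frac1r\int(\db_\zeta\chi_l)(\theta_1-\theta_i-\mathrm{const})\,d\zeta .
\]
In the limit the step functions $\Theta_0$ cancel, and what remains decays exponentially away from a line. The function $\db_\zeta\chi_l$ is $O(1/L)$ and is supported in a disk of radius $CL$. So the last integral is at most $C_\eta+o(1)$ in modulus. These cells contribute at most $C_\eta/L+o(1)$.

\emph{Cells meeting $E_0$.} Choose $x_l\in Q_l\cap E_0$, and write $e(x)=e_{-x}(k)$. By \eqref{eq:plane} and the continuity of $\phi$ on $E_0$, the function $\bar w_\xi/w_\xi$ equals a unimodular constant times $e$ on $Q_l\cap E_0$, up to an error $o(1)$. By Lemma \ref{lem:theta},
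\[
\Big|\int\chi_l\,\db\theta_\xi\Big|\le\Big|\int\chi_le\,\db\phi\Big|+o(1)\varrho(Q_l)+\varrho(Q_l\setminus E_0).
\]
Let $\partial_N$ and $\partial_T$ be the derivatives in the fixed directions $N(x_l)$ and $iN(x_l)$. Continuity of $N$ on $E_0$ gives
\[
|\partial_T\phi|(Q_l)\le o(1)\varrho(Q_l)+\varrho(Q_l\setminus E_0).
\]
For the normal derivative we use the identity
\[
\int\partial_T(\chi_le)\,\partial_N\phi=\int\partial_N(\chi_le)\,\partial_T\phi .
\]
Here $\partial_Te$ is a constant multiple of $e$, and the constant has modulus at least $2c_\eta r$. Also $|\nabla\chi_l|\le Cr/L$. Hence
\[
\Big|\int\chi_le\,\db\phi\Big|\le C_\eta\big(|\partial_T\phi|(Q_l)+L^{-1}\varrho(Q_l)\big).
\]
The cells have bounded overlap. Their union shrinks to the compact set $E_0$, so $\sum_l\varrho(Q_l\setminus E_0)\to0$. These cells also contribute at most $C_\eta/L+o(1)$.

The diameters of the cells tend to zero. So for every continuous $\psi$,
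\[
\limsup_{r\to\infty}\Big|\int\psi\,d\sigma_r\Big|\le(C\eta+C_\eta/L)\sup|\psi| .
\]
Letting $L\to\infty$ and then $\eta\to0$ proves \eqref{eq:weak}.
\end{proof}

\section{The truncated $\db$ equation}

Fix $x\in Z$, $R\ge2$, and $\xi\in\{1,i\}$. All derivatives in this section are taken in $k$. Write $y=\mu_R^\xi(x,\cdot)=\xi e^\ell$ as in \eqref{eq:sim}. On $\overline{B_R}$ define $T$ by
\begin{equation}\label{eq:T}
y=mT+\tilde n\bar T,\qquad\text{that is,}\qquad T=\frac{\bar my-\tilde n\bar y}{|m|^2-|\tilde n|^2}.
\end{equation}
Equations \eqref{eq:trunc} and \eqref{eq:mn} give $m\,\db T+\tilde n\,\overline{\partial T}=0$ in $B_R$. The function $T$ has no zeros, and
\begin{equation}\label{eq:lambda}
\lambda=\log\xi+\ell-\log m-\Log(1+\nu\bar T/T)
\end{equation}
is a logarithm of it. Thus $\lambda$ is quasiregular, with
\begin{equation}\label{eq:dist}
|\db\lambda|=|\nu|\,|\partial\lambda| .
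\end{equation}

We start from a crude estimate. For every disk $B$ of radius $r\ge1$,
\begin{equation}\label{eq:crude}
\int_{B\cap B_R}|\nabla\lambda|^2\,dk\le Cr .
\end{equation}
By \eqref{eq:T} we have $|\nabla\lambda|\le C(|\nabla\ell|+|\nabla m|+|\nabla\tilde n|)$, so by \eqref{eq:grad} it is enough to prove this for $\ell$. Now $|\db\ell|\le|s|$, and $\partial\ell$ is the Beurling transform of $\db\ell$. By \eqref{eq:lin}, the part of $\db\ell$ inside $2B$ has squared $L^2$ norm at most $Cr$. The rest contributes to $\partial\ell$ on $B$ at most
\[
C\sum_{j\ge1}(2^jr)^{-2}\int_{2^{j+1}B}|s|\,dk\le Cr^{-1/2}
\]
pointwise. This proves \eqref{eq:crude}.

The next lemma improves \eqref{eq:crude} to a scale-invariant bound. Let $d(k)=R-|k|$.

\begin{lem}\label{lem:whitney}
For all $k\in B_R$ we have $\|\nabla\lambda\|_{L^2(B(k,d(k)/2))}\le C$.
\end{lem}

\begin{proof}
Let $E$ be the supremum of these norms, which is finite by \eqref{eq:crude}. Let $D\ge2$ be a number to be chosen. If $d(k)\le D$, the norm is at most $CD^{1/2}$ by \eqref{eq:crude}.

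Extend $\lambda$ by $\log\xi+\ell$ outside $B_R$, where this function is holomorphic. By \eqref{eq:lambda} and Lemma \ref{lem:wiener}, the extension has a bounded jump across $|k|=R$. Hence $\lambda=\log\xi+\db^{-1}\sigma$. Here $\sigma$ is the sum of $1_{B_R}\db\lambda$ and a measure on the circle with density at most $C$.

Suppose that $d(k_0)>D$, and let $r\ge d(k_0)$. We estimate $|\sigma|(B(k_0,r))$. The circle contributes at most $Cr$. The part of $B(k_0,r)\cap B_R$ where $d\le D$ is covered by $Cr/D$ disks of radius $D$. By \eqref{eq:crude} it contributes at most $CrD^{1/2}$.

The remainder consists of layers $\delta<d\le2\delta$, with $\delta=2^jD\le2r$. Each layer is covered by $Cr/\delta$ disks of radius $\delta/2$ centered in the layer. On such a disk $B$, \eqref{eq:dist} and \eqref{eq:wiener} give
\[
\int_B|\db\lambda|\le\|\nu\|_{L^2(B)}\,E\le C\delta^{1-\epsilon/4}E .
\]
Summing over the disks and the layers,
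\[
|\sigma|(B(k_0,r))\le C\big(D^{1/2}+D^{-\epsilon/4}E\big)\,r .
\]
Now apply \eqref{eq:osc} and \eqref{eq:qr} on $B(k_0,d(k_0))$. Taking the supremum over $k_0$, we get $E\le CD^{1/2}+CD^{-\epsilon/4}E$. Choose $D$ so that $CD^{-\epsilon/4}\le1/2$.
\end{proof}

We can now bound the reconstruction error by the size of the reflected wave near the cutoff. Put
\[
Y(r)=\avg_{|k|=r}|n(x,k)|^2,\qquad X_j(R)=2^{-j}\int_{R-2^j}^RY(r)\,dr .
\]
For $1\le2^j\le R/2$, cover the annulus $R-2^j<|k|<R$ by $CR2^{-j}$ disks of radius $2^j$. Then \eqref{eq:wiener} gives
\begin{equation}\label{eq:X}
X_j(R)\le C2^{-\epsilon j/2}.
\end{equation}

\begin{lem}\label{lem:error}
There is an $\alpha\in(0,\epsilon/4)$, depending only on $A$, $\epsilon$, and $V$, such that
\[
|\log\gamma_R(x)-\log\gamma(x)|\le C\Big(R^{-\alpha}+Y(R)^{1/2}+\sum_{1\le2^j\le R/2}X_j(R)^{1/2}\Big).
\]
\end{lem}

\begin{proof}
We now show the dependence on $\xi$ by a subscript. By \eqref{eq:mn}, \eqref{eq:T}, and Lemma \ref{lem:real},
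\[
T_1(0)=(\gamma_R/\gamma)^{1/2},\qquad T_i(0)=i(\gamma_R/\gamma)^{-1/2}.
\]
So $\log\gamma_R-\log\gamma=\re(\lambda_1(0)-\lambda_i(0))$. The Cauchy--Pompeiu formula reads
\[
\lambda_\xi(0)=\avg_{|k|=R}\lambda_\xi-\frac1\pi\int_{B_R}\frac{\db\lambda_\xi}{k}\,dk .
\]
Insert \eqref{eq:lambda} in the first term. The mean of $\ell$ on the circle is zero, because $\ell$ is holomorphic outside it and vanishes at infinity. The term $\log m$ is the same for both values of $\xi$, so it cancels in the difference. Therefore
\begin{equation}\label{eq:err}
|\log\gamma_R-\log\gamma|\le CY(R)^{1/2}+C\sum_{\xi=1,i}\int_{B_R}\frac{|n|\,|\nabla\lambda_\xi|}{|k|}\,dk .
\end{equation}

Lemma \ref{lem:whitney}, Poincar\'e's inequality, and \eqref{eq:qr} give $\|\nabla\lambda_\xi\|_{L^2(B_r)}\le C(r/R)^\alpha$ for $r\le3R/4$. We may assume that $\alpha<\epsilon/4$. By \eqref{eq:wiener}, the annulus $r/2<|k|<r$ contributes at most $C\min(1,r^{-\epsilon/4})(r/R)^\alpha$ to the integral. Summing over dyadic annuli, the disk $|k|\le3R/4$ contributes at most $CR^{-\alpha}$.

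The rest of $B_R$ is covered by the layer $d\le1$, which we label $j=0$, and the layers $2^{j-1}<d\le2^j$ with $2\le2^j\le R/2$. On layer $j$ we have $\int|\nabla\lambda_\xi|^2\le CR2^{-j}$, by \eqref{eq:crude} for $j=0$ and by Lemma \ref{lem:whitney} otherwise. Also $\int|n|^2\le CR2^jX_j(R)$ and $|k|\ge R/2$ there. By the Cauchy--Schwarz inequality, layer $j$ contributes at most $CX_j(R)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:RL} and dominated convergence, $Y(r)\to0$ as $r\to\infty$, uniformly for $x\in Z$. Hence $X_j(R)\to0$ uniformly for each fixed $j$. By \eqref{eq:X}, the sum in Lemma \ref{lem:error} also tends to zero uniformly. Since $\gamma$ is bounded, $\gamma_R\to\gamma$ uniformly on $Z$.

If $x$ lies in none of the sets $Z(A,\epsilon)$, then $\limsup_{r\to0}r^{-1-\epsilon}\varrho(B(x,r))=\infty$ for every $\epsilon\in(0,1)$. These points form a null set for the Hausdorff measure $\mathcal H^{1+\epsilon}$ \cite[Theorem 2.56]{AFP}, so they have dimension at most one.
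\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The first bound follows from Lemma \ref{lem:error}, from \eqref{eq:X}, and from $|\phi(x)|\le I(x)$. For the second, \eqref{eq:wiener} on $B_{2R}$ gives
\[
\frac1R\int_{R/2}^{2R}Y(r)\,dr\le CR^{-\epsilon/2}.
\]
So the mean over $R\le\rho\le2R$ of $Y(\rho)^{1/2}$, and of each term $X_j(\rho)^{1/2}$ occurring in Lemma \ref{lem:error}, is at most $CR^{-\epsilon/4}$. There are $O(\log R)$ terms, and $\alpha<\epsilon/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noise}]
Let $\gamma^\delta$ be the reconstruction from $s^\delta$. Apply \eqref{eq:pair} with $s_1=1_{B_R}s$, $s_2=1_{B_R}s^\delta$, $\xi_1=1$, and $\xi_2=i$. By \eqref{eq:sim} and $|s|\le1$ we have $\|y_1\|_\infty\|y_2\|_\infty\le e^{6R}$. Thus
\[
\big|(\gamma_R/\gamma^\delta)^{1/2}-1\big|\le2R\delta e^{6R}=2R\delta^{1/4}.
\]
The right side tends to zero, and Theorem \ref{thm:main} applies to $\gamma_R$.
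\end{proof}

\section{Bounded measurable conductivities}

Without bounded variation the exponents $\theta_\xi$ need not be bounded, but they are still $o(|k|)$. This is enough to run the argument principle from the uniqueness proof in \cite{AP} on the finite disk $B_R$.

\begin{proof}[Proof of Theorem \ref{thm:meas}]
By part 1 of Lemma \ref{lem:AP}, both $|h_1|+|h_2|$ and $|h_1|-|h_2|$ equal $|e^{ikx}|e^{o(|k|)}$, uniformly in $x$. Hence
\[
\log h_1=ikx+\kappa_1-\Log(1+h_2/h_1),\qquad U=\log h_1+\Log(1+\bar h_2/h_1)
\]
are continuous logarithms of $h_1$ and $u$. They vanish at $k=0$. They differ from $ikx$ by a function which is bounded in $x$ for each $k$, and which is $o(|k|)$ uniformly in $x$ as $k\to\infty$.

Cauchy's formula for the coefficient of $1/x$ in $\log h_1$ now gives $a(k)=o(|k|)$. By \eqref{eq:energy}, $\int_{B_R}|s|^2=o(R^2)$. Since $|s|\le1$,
\[
\sup_k\int_{B_R}\frac{|s(k')|}{|k-k'|}\,dk'\le C\Big(\int_{B_R}|s|\,dk'\Big)^{1/2}=o(R).
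\]
So by \eqref{eq:sim}, $u_R$ has the logarithm $U_R(x,k)=ikx+\ell(k)-\ell(0)$, which equals $ikx+o(R)$ uniformly in $x$ and $k$. Choose $\epsilon_R\to0$ so that
\[
|U(x',k)-ikx'|+|U_R(x,k)-ikx|<R\epsilon_R\qquad\text{for all }x,x'\text{ and }|k|=R .
\]
Because $\mu_R^1(x,0)$ is real, $u_R$ satisfies $\db_ku_R=s\bar u_R$ in $B_R$, as does $u$.

Fix $x$ and $0<|k_0|<R$. The map $U(\cdot,k_0)$ is a bounded continuous perturbation of $x\mapsto ik_0x$, so it is onto. Choose $x'$ with $U(x',k_0)=U_R(x,k_0)$, and set $G(k)=U(x',k)-U_R(x,k)$. Then
\[
|\db G|=|s|\,\big|e^{-2i\im U}-e^{-2i\im U_R}\big|\le2|G|\qquad\text{in }B_R .
\]
By the similarity principle, $G$ is a holomorphic function times the exponential of a function continuous on $\overline{B_R}$.

If $|x'-x|\ge\epsilon_R$, then on $|k|=R$ the function $G$ has no zeros and has the same winding number as $ik(x'-x)$, namely one. It then has exactly one zero in $B_R$. But $G(0)=G(k_0)=0$. We conclude that
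\[
u_R(x,k_0)=u(x',k_0)\qquad\text{for some }x'\text{ with }|x'-x|<\epsilon_R .
\]
At $k_0=0$ both functions equal one. Since $u$ is continuous, $u_R\to u$ locally uniformly. Replacing $\gamma$ by $1/\gamma$ changes $s$ to $-s$, $u$ to $-iv$, and $u_R$ to $-iv_R$. So $v_R\to v$ as well.

Finally, $\re u=\re f_1$ and $\re v=-\im f_1$. Equation \eqref{eq:belt} says that $\nabla\im f_1$ is $\gamma\nabla\re f_1$ rotated by a right angle. For $k\neq0$ these gradients are nonzero almost everywhere, because $f_1$ is the exponential of a quasiconformal map. This gives the formula for $\gamma$.
\end{proof}

\end{document}
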